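\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\QSym}{\mathrm{QSym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
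\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\title[The integral Chow ring of an Artin fan]{Lattice points and the integral Chow ring of an Artin fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integral Chow ring of a smooth Artin fan, with arbitrary finite monodromy, is a convolution ring built from the automorphism groups of its lattice points. For the stack of expanded pairs this is Oesinghaus's description by quasi-symmetric functions. For a possibly singular Artin fan, we determine exactly which primes must be inverted so that the operational Chow ring of every Artin fan \'etale over it is the limit of the rings of its equivariant charts. None are needed in the smooth case, but the integral statement fails in general. We apply the results to variants of the stack of expanded pairs and to moduli of curves.
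\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The expanded targets of relative Gromov--Witten theory are parametrized by an algebraic stack $\cT$, which is an \'etale colimit of the stacks $\cA^n=[\bA^n/\Gm^n]$ (see \cite{ACFW}). The main theorem of Oesinghaus \cite{Oe} says that the integral Chow ring turns this colimit into a limit:
\begin{equation}\label{eq.oe}
\CH^\bullet(\cX\times\cT)\cong\varprojlim\CH^\bullet(\cX\times\cA^n)\cong\CH^\bullet(\cX)\otimes\QSym .
\end{equation}
Here $\QSym$ is the ring of quasi-symmetric functions. Bae and Schmitt \cite{BS1,BS2} identified a basis of it with decorated strata classes, and extended the calculation, with rational coefficients, to the stacks of prestable curves of genus $0$.

The stack $\cT$ is an example of an \emph{Artin fan}. Such a stack $\cA_\Sigma$ is glued from quotients of affine toric varieties by their tori, according to a diagram of cones $\Sigma$ called a cone stack. With rational coefficients, the Chow ring of $\cA_\Sigma$ is the ring of piecewise polynomials on $\Sigma$. This is due to Molcho, Pandharipande and Schmitt \cite[Theorem 14]{MPS} in the smooth case, and to Molcho and Ranganathan \cite[Theorem B]{MR} for the operational ring in general; \cite{PRSS} has a homological version. For the quotient of a toric variety by its torus, the identification holds integrally by theorems of Brion \cite{Br} and Payne \cite{Pa}. In those quotients, as in $\cT$, the cones have no automorphisms. Many natural Artin fans, including that of $\overline{\cM}_{g,n}$, do have such \emph{monodromy}.

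We extend \eqref{eq.oe}, with integral coefficients, to all smooth Artin fans with finitely many cones in each dimension and finite monodromy groups. In Theorem \ref{thm.smooth} we construct a canonical isomorphism
\[
\CH^\bullet(\cX\times\cA_\Sigma)\cong\bigoplus_{p}\CH^{\bullet-|p|}(\cX\times BG_p),
\]
where $p$ runs over the lattice points of $\Sigma$, the finite group $G_p$ is the automorphism group of $p$, and $|p|$ is the sum of its coordinates. The intersection product becomes an explicit convolution. For $\cT$ the lattice points are the compositions, and the groups are trivial. The first isomorphism in \eqref{eq.oe} also generalizes, provided that each chart is divided by its monodromy group.

It is natural to ask whether this limit formula holds for the operational Chow ring of \emph{every} Artin fan. It does not, and we determine its exact range. Call a prime \emph{bad} for $\Sigma$ if it divides the order of the cokernel of
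\[
N_\sigma^H\longrightarrow(N_\sigma/N_F)^H
\]
for some cone $\sigma$ with lattice $N_\sigma$, some face $F$, and some group $H$ of automorphisms of $\sigma$ preserving $F$. Theorem \ref{thm.general} states that the limit formula, with coefficients in a subring $\Lambda\subset\bQ$, holds for all Artin fans \'etale over $\cA_\Sigma$ if and only if the bad primes are invertible in $\Lambda$. At a bad prime we construct nonzero classes which vanish on every chart; we do not compute the whole ring in that case.

Several ingredients have earlier sources. The classes in Theorem \ref{thm.smooth} are integral versions of the decorated strata classes of \cite{BS1,MPS}. Lemma \ref{lem.local} is a version for stacks of Karpenko's decomposition of Weil restrictions of projective spaces \cite{Ka}, and the resulting direct sum is analogous to Snaith's splitting in topology \cite{Sn}. The reduction from singular to smooth fans follows the method of Kimura \cite{Ki}, as used in \cite{Pa}. With monodromy, the resolved strata closures are gerbes over smooth Artin fans, and the bad primes measure the failure of these gerbes to split.

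In Section \ref{sn.applications} we compute the Chow rings of the quotient of $\cT$ by its involution, of the unordered analogue of $\cT$, and of the Artin fan of $\overline{\cM}_{g,n}$.

\subsubsection*{Notation}
The base field $k$ is algebraically closed of characteristic $0$. Stacks are algebraic, quasi-separated and locally of finite type over $k$. As is usual for Artin fans, their diagonals need not be separated. We write $e(V)$ for the top Chern class of $V$, and $\CH^d(\cY)=\CH_{\dim\cY-d}(\cY)$. For a subgroup $H\subset G$ of finite index, $\tr_H^G$ is the pushforward along $\cX\times BH\to\cX\times BG$. The set $\bN$ contains $0$.

\section{Cone stacks and convolution rings}

\subsection{Definitions}
A \emph{cone} $\sigma$ is a strictly convex rational polyhedral cone spanning $N_\sigma\otimes\bR$, for a lattice $N_\sigma$. A face $F$ carries the lattice $N_F=N_\sigma\cap\operatorname{span}F$. We use the combinatorial form of the definition in \cite{CCUW}.

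\begin{definition}
A \emph{cone stack} is a category $\Sigma$ with a functor to cones, such that each morphism is sent to an isomorphism onto a face, and such that for each object $\sigma$ the resulting functor from $\Sigma/\sigma$ to the poset of faces of $\sigma$ is an equivalence. We always assume that the groups $G_\sigma=\Aut_\Sigma(\sigma)$ are finite. A \emph{strict morphism} is a functor which commutes with the functors to cones.
\end{definition}

The action of $G_\sigma$ on $N_\sigma$ need not be faithful. A face $F$ of $\sigma$ is itself an object of $\Sigma$, and its stabilizer $G_{\sigma,F}\subset G_\sigma$ maps to $G_F$. We call $\Sigma$ \emph{finite} if it has finitely many isomorphism classes, and \emph{degreewise finite} if it has finitely many in each dimension. It is \emph{smooth} if each $\sigma$ is an orthant $\bR_{\ge0}^{S_\sigma}$ with lattice $\bZ^{S_\sigma}$, where $S_\sigma$ is the set of rays.

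\begin{example}
Finite totally ordered sets and increasing injections form a smooth cone stack $\mathfrak C$, by $S\mapsto\bR_{\ge0}^S$.

If a finite group $G$ acts on a cone $\sigma$, there is a cone stack $[\sigma/G]$. Its objects are the faces of $\sigma$, and its morphisms $F\to F'$ are the $g\in G$ with $gF\subset F'$. Each object $\sigma$ of a cone stack $\Sigma$ gives a strict morphism $[\sigma/G_\sigma]\to\Sigma$.

For $\tau\in\Sigma$, the \emph{star} $\Sigma_\tau$ has as objects the pairs $(\sigma,F)$, where $F$ is a face of $\sigma$ isomorphic to $\tau$ in $\Sigma$. Its morphisms are those of $\Sigma$ which respect the chosen faces. The cone of $(\sigma,F)$ is the image $\bar\sigma$ of $\sigma$ in $(N_\sigma/N_F)\otimes\bR$.
\end{example}

\subsection{Lattice points and convolution}
Let $\Sigma$ be smooth and degreewise finite. A \emph{lattice point} is a pair $p=(\sigma,c)$ with $c\in\bZ_{>0}^{S_\sigma}$. We put $|p|=\sum c_i$, and let $G_p\subset G_\sigma$ be the stabilizer of $c$. For a stack $\cX$, set
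\[
Q^d(\cX,\Sigma)=\bigoplus_p\CH^{d-|p|}(\cX\times BG_p),
\]
where $p$ runs over the isomorphism classes of lattice points.

A strict morphism $\Sigma'\to\Sigma$ maps lattice points to lattice points, and so induces a pullback $Q^\bullet(\cX,\Sigma)\to Q^\bullet(\cX,\Sigma')$. We write $\alpha|_\sigma$ for the pullback of $\alpha$ to $[\sigma/G_\sigma]$. Its components are classes
\[
\alpha_a\in\CH^\bullet(\cX\times BG_{\sigma,a}),\qquad a\in\bN^{S_\sigma},
\]
where $G_{\sigma,a}$ is the stabilizer of $a$. Explicitly, if $a$ lies in the interior of the face $F$, then $\alpha_a$ is the pullback of $\alpha_{(F,a)}$ along $G_{\sigma,a}\to G_{(F,a)}$.

\begin{definition}
Let $\cX$ be smooth, equidimensional and stratified by quotient stacks. For $p=(\sigma,c)$ let $I_p=\{a\in\bN^{S_\sigma}:a_i\le c_i\text{ for all }i\}$. The \emph{convolution} of $\alpha,\beta\in Q^\bullet(\cX,\Sigma)$ is given by
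\begin{equation}\label{eq.conv}
(\alpha*\beta)_p=\sum_{a\in I_p/G_p}\tr_{G_p\cap G_{\sigma,a}}^{G_p}(\alpha_a\cdot\beta_{c-a}),
\end{equation}
where both factors are restricted to $G_p\cap G_{\sigma,a}$.
\end{definition}

The sum is a pushforward along $\cX\times[I_p/G_p]\to\cX\times BG_p$. By base change, convolution therefore commutes with strict pullback.

\begin{example}\label{ex.pp}
Let $\cX=\Spec k$. The summands $\CH^0(BG_p)=\bZ$ span a subgroup which is closed under convolution, and on it \eqref{eq.conv} reads $(\alpha*\beta)_c=\sum_{a+b=c}\alpha_a\beta_b$. Sending $\alpha$ to the polynomials $\sum_{a\in\bN^{S_\sigma}}\alpha_ax^a$ identifies this subgroup with the graded ring of integral piecewise polynomials,
\[
\PP^\bullet(\Sigma)=\varprojlim_{\sigma\in\Sigma}\Sym^\bullet N_\sigma^\vee .
\]
For $\Sigma=\mathfrak C$ this is $\QSym$ with its monomial basis.
\end{example}

\subsection{Bad primes}
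Now let $\Sigma$ be any cone stack.

\begin{definition}
For a face $F$ of $\sigma\in\Sigma$ and a subgroup $H\subset G_{\sigma,F}$, put
\[
C(\sigma,F,H)=\operatorname{coker}\bigl(N_\sigma^H\to(N_\sigma/N_F)^H\bigr)\subset H^1(H,N_F).
\]
A prime is \emph{bad} for $\Sigma$ if it divides the order of one of these finite groups.
\end{definition}

A bad prime divides some $|G_\sigma|$. A smooth cone stack has no bad primes, because the rays outside $F$ span an invariant complement to $N_F$. Neither does a cone stack whose cones have dimension at most $2$, because $H$ then acts trivially on $N_F$ for a proper face $F$. If $\Sigma'\to\Sigma$ is strict, each bad prime of $\Sigma'$ is bad for $\Sigma$.

\section{Definitions and setup}

\subsection{Chow groups}
We use the integral Chow groups of Kresch \cite[Theorem 2.1.12]{Kr} for stacks of finite type. They have compatible flat pullbacks, projective pushforwards and Chern classes. They satisfy excision and homotopy invariance for vector bundles, and vanish above the dimension. For a smooth stack stratified by quotient stacks they form a ring. Following \cite{Oe}, we also allow stacks with a \emph{good filtration}, that is, an exhaustion by open substacks of finite type whose complements have codimension tending to infinity. Each Chow group is then that of a sufficiently large member of the filtration.

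We need two identities for a smooth morphism $\pi\colon\cP\to\cY$. Suppose that $\iota\colon\cZ\to\cP$ is the zero locus of a section of a vector bundle $V$, and that it is empty or smooth over $\cY$ of the expected codimension. Then
\begin{equation}\label{eq.euler}
e(V)\cap\pi^*\alpha=\iota_*(\pi\iota)^*\alpha .
\end{equation}
If $\pi$ is projective of positive relative dimension, then
\begin{equation}\label{eq.zero}
\pi_*\pi^*\alpha=0 .
\end{equation}
Both identities are compatible with projective pushforward and with pullback to vector bundles over $\cY$. By the construction of the Chow groups, they therefore reduce to the case where $\cY$ is integral and $\alpha=[\cY]$. In that case the first is the formula for the class of a zero locus, and the second holds for dimension reasons.

\subsection{Operational classes}
Fix a subring $\Lambda\subset\bQ$. A \emph{test scheme} over a stack $\cY$ is a separated $k$-scheme $B$ of finite type with a morphism to $\cY$. An element of $A^d(\cY)$ is a family of operators $\CH_j(B)_\Lambda\to\CH_{j-d}(B)_\Lambda$, for all test schemes, which commute with proper pushforward, flat pullback and refined Gysin maps \cite[Chapter 17]{Fu}. These classes also act on the Chow groups of quotient stacks over $\cY$, through finite-dimensional approximations. For the quotient of a smooth variety by a linear algebraic group, $A^\bullet=\CH^\bullet\otimes\Lambda$ \cite[Proposition 19]{EG}.

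\begin{lemma}\label{lem.op}
Let $\cY$ be a stack.
\begin{enumerate}
\item A class on $\cY\times\bA^1$ has the same restriction to $\cY\times0$ and to $\cY\times1$.
\item Let $\cW\to\cY$ be projective and an isomorphism outside a closed substack $\cZ\subset\cY$, with preimage $\cE$. Then
\[
A^\bullet(\cY)=A^\bullet(\cW)\times_{A^\bullet(\cE)}A^\bullet(\cZ).
\]
In particular, $A^\bullet$ is insensitive to nilpotents.
\item Let $\cY'\to\cY$ be the stack of $m$-th roots of a line bundle with section $(L,s)$. If $m$ is invertible in $\Lambda$, then $A^\bullet(\cY)\to A^\bullet(\cY')$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a test scheme $B$, the Gysin maps of the two sections of $B\times\bA^1\to B$ are both inverse to flat pullback.

(2) For each test scheme $B$, the sequence
\[
\CH_\bullet(\cE_B)\to\CH_\bullet(\cW_B)\oplus\CH_\bullet(\cZ_B)\to\CH_\bullet(B)\to0
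\]
is exact \cite[Example 1.8.1]{Fu}, and it commutes with the three operations above. Hence classes on $\cW$ and $\cZ$ which agree on $\cE$ induce a class on $\cY$, and every class on $\cY$ is induced by its restrictions. If $B$ lifts to $\cW$ or $\cZ$, pushing forward along the resulting section shows that the induced class restricts to the given one.

(3) Let $B$ be a test scheme, and let $\pi\colon B'\to B$ be the base change of $\cY'$. It is flat, and $B'$ is the quotient of a separated scheme by $\Gm$. We claim that $\pi^*$ is bijective on Chow groups with coefficients in $\Lambda$.

The gerbe $R\to B$ of $m$-th roots of $L$ is the complement of the zero section in a line bundle over $B\times B\Gm$. This gives
\[
\CH_\bullet(R)_\Lambda=\CH_\bullet(B)_\Lambda[t]/(mt-c_1(L))=\CH_\bullet(B)_\Lambda .
\]
As $B'\to R$ is finite flat of degree $m$, the map $\pi^*$ is injective. Let $D$ be the zero scheme of $s$. Then $B'$ is the union of $B\setminus D$ and the closed substack $R|_D$, and $\pi^*[V]=m[R|_V]$ for subvarieties $V\subset D$. Excision, together with the displayed formula for $D$, shows that $\pi^*$ is surjective.

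It follows that $A^\bullet(\cY)\to A^\bullet(\cY')$ is injective, and that each $c'\in A^\bullet(\cY')$ defines a class $c=(\pi^*)^{-1}c'\pi^*$ on $\cY$. Suppose that $B$ lifts to $\cY'$, and let $u\colon B\to B'$ be the corresponding section, which is finite. Then $u_*[V]=\pi^*[V]$ for every subvariety $V$. Indeed, both sides are the class of the closure of $V\setminus D$ if $V\not\subset D$, and both are $m[R|_V]$ otherwise. Thus
\[
\pi^*(c'\cap\alpha)=u_*(c'\cap\alpha)=c'\cap\pi^*\alpha=\pi^*(c\cap\alpha),
\]
so $c$ pulls back to $c'$.
\end{proof}

\subsection{Artin fans}\label{ss.fans}
For a cone $\sigma$, let $X_\sigma$ be its affine toric variety, $T_\sigma$ its torus, and $\cA_\sigma=[X_\sigma/T_\sigma]$. The Artin fan of $\Sigma$ is
\[
\cA_\Sigma=\varinjlim_{\sigma\in\Sigma}\cA_\sigma .
\]
This construction is an equivalence between cone stacks and Artin fans \cite[Theorem 3]{CCUW}, and strict morphisms correspond to strict \'etale morphisms. For example, $\cA_{\mathfrak C}=\cT$ by \cite[Proposition 8.3.1]{ACFW}.

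The \emph{charts} $\cA_\sigma\to\cA_\Sigma$ form an \'etale cover. The fibre product of $\cA_\sigma$ and $\cA_{\sigma'}$ is covered by the open substacks $\cA_\tau$ attached to the diagrams $\sigma\leftarrow\tau\to\sigma'$. We may therefore construct a stack representable over $\cA_\Sigma$, a vector bundle on it, or a morphism out of it, by doing so over each chart, compatibly with the morphisms of $\Sigma$.

Put $\Gamma_\sigma=T_\sigma\rtimes G_\sigma$. The stack $\cA_\Sigma$ has one stratum $B\Gamma_\sigma$, of codimension $\dim\sigma$, for each isomorphism class of cones. In particular it has a good filtration if $\Sigma$ is degreewise finite. The \emph{equivariant chart}
\[
\cU_\sigma=[X_\sigma/\Gamma_\sigma]=\cA_{[\sigma/G_\sigma]}\longrightarrow\cA_\Sigma
\]
is \'etale. Its strata are the stacks $B(T_F\rtimes G_{\sigma,F})$, and the closed one maps isomorphically to the stratum of $\sigma$.

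\begin{definition}\label{def.limit}
Let $h$ be $\CH^\bullet$ or $A^\bullet$. We write $\varprojlim_\Sigma h(\cX\times B\Gamma_\sigma)$ for the graded group of families $f_\sigma\in h(\cX\times B\Gamma_\sigma)$, invariant under isomorphisms, such that for each face $F$ of each $\sigma$ the classes $f_\sigma$ and $f_F$ have the same pullback to $\cX\times B(T_F\rtimes G_{\sigma,F})$.
\end{definition}

An invariant lattice point in the interior of $\sigma$ gives a $\Gamma_\sigma$-equivariant contraction $\bA^1\times X_\sigma\to X_\sigma$ onto the fixed point. By Lemma \ref{lem.op}(1), the projection $\cU_\sigma\to B\Gamma_\sigma$ and the inclusion of the closed stratum induce inverse isomorphisms on $A^\bullet$. This remains true after multiplying by $\cX$, or after any base change over $BG_\sigma$. If $\sigma$ is smooth, the projection is a vector bundle, so it also induces an isomorphism on $\CH^\bullet$.

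Definition \ref{def.limit} thus describes families of classes on the equivariant charts which agree on the stacks $[\cA_F/G_{\sigma,F}]$. In particular, restriction maps $h(\cX\times\cA_\Sigma)$ to this limit, where $\Sigma$ is assumed smooth if $h=\CH^\bullet$.

\subsection{\'Etale-local models}
Let a finite group $G$ act on a finite set $S$. Put $\sigma=\bR_{\ge0}^S$, $T=\Gm^S$ and $\Gamma=T\rtimes G$. Let $L_i$ be the $i$-th coordinate character of $T$. For $a\in\bN^S$ with stabilizer $G_a$, the sum
\[
V_a=\bigoplus_{i\in S}L_i^{\oplus a_i}
\]
is a representation of $\Gamma_a=T\rtimes G_a$, in which $G_a$ permutes the summands. We define
\[
\mu\colon Q^\bullet(\cX,[\sigma/G])\to\CH^\bullet(\cX\times B\Gamma),\qquad
\mu(\alpha)=\sum_{a\in\bN^S/G}\tr_{\Gamma_a}^{\Gamma}\bigl(e(V_a)\cap\alpha_a\bigr),
\]
where $\alpha_a$ is pulled back along $\Gamma_a\to G_a$. In other words, $\mu(\alpha)$ is a pushforward from $\cX\times[\bN^S/\Gamma]$.

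\begin{lemma}\label{lem.local}
Let $\cX$ be of finite type.
\begin{enumerate}
\item The map $\mu$ is bijective.
\item Let $H\to G$ be a homomorphism of finite groups whose image preserves a face $F$. Then $\mu$ takes pullback to $[F/H]$ to pullback to $\cX\times B(T_F\rtimes H)$.
\item If $\cX$ is smooth, equidimensional and stratified by quotient stacks, then $\mu(\alpha*\beta)=\mu(\alpha)\mu(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the factor $\cX$ from the notation.

(1) Fix a degree $d$ and an integer $r\ge d$, and let $P=(\bP^r)^S$. The stack $[P/G]$ is open in a vector bundle over $B\Gamma$, with complement of codimension at least $r+1$. Hence $\CH^d(B\Gamma)=\CH^d([P/G])$. Only $a\in\{0,\dots,r\}^S$ contribute in degree $d$.

On $P$, the first $a_i$ homogeneous coordinates of the $i$-th factor, for $i\in S$, define a $G_a$-invariant section of $V_a$. Its zero locus is $P_a=\prod_i\bP^{r-a_i}$. By \eqref{eq.euler}, the term of $\mu$ indexed by $a$ is the pullback to $[P_a/G_a]$ followed by the pushforward to $[P/G]$. The open cells $C_a=\prod_i\bA^{r-a_i}\subset P_a$, on which the next coordinate in each factor is nonzero, give a stratification of $[P/G]$ by the stacks $[C_a/G_a]$. These are vector bundles over the $BG_a$. Excision and homotopy invariance show that $\mu$ is surjective.

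For $b\in\{0,\dots,r\}^S$, put $b'=(r-b_i)_i$ and define
\[
\lambda_b(\zeta)=\pi_*\bigl(e(V_{b'})\cap\zeta|_{[P/G_b]}\bigr)\in\CH^\bullet(BG_b),
\]
where $\pi$ denotes projection along $P$. Base change and the projection formula give
\[
\lambda_b(\mu(\alpha))=\sum_{a\in\bN^S/G_b}\tr_{G_a\cap G_b}^{G_b}\pi_*\bigl(e(V_{a+b'})\cap\pi^*\alpha_a\bigr).
\]
If $a_i>b_i$ for some $i$, then the homogeneous coordinates, padded with zeros, give a nowhere vanishing invariant section of $V_{a+b'}$, and the term is zero. Otherwise the zero locus is $\prod_i\bP^{b_i-a_i}$, and the term is zero by \eqref{eq.euler} and \eqref{eq.zero} unless $a=b$. Thus $\lambda_b(\mu(\alpha))=\alpha_b$, and $\mu$ is injective.

(2) By base change, the pullback of $\mu(\alpha)$ is the analogous pushforward from $[\bN^S/(T_F\rtimes H)]$. If $a\notin F$, then $V_a$ has a nonzero vector fixed by $T_F\rtimes H_a$, namely the sum of the basis vectors whose index $i$ is not a ray of $F$. So only the terms with $a\in F$ remain.

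(3) By base change and the projection formula, $\mu(\alpha)\mu(\beta)$ is the pushforward from $[(\bN^S\times\bN^S)/\Gamma]$ of the class with components $e(V_a\oplus V_b)\alpha_a\beta_b$. We have $V_a\oplus V_b\cong V_{a+b}$ as representations of $\Gamma_a\cap\Gamma_b$. Pushing forward first along the addition map to $[\bN^S/\Gamma]$, we obtain the class with components $e(V_c)(\alpha*\beta)_c$. Its pushforward is $\mu(\alpha*\beta)$.
\end{proof}

\section{Cycle group calculations}

\subsection{The Chow ring of a smooth Artin fan}

\begin{theorem}\label{thm.smooth}
Let $\Sigma$ be a smooth, degreewise finite cone stack, and let $\cX$ be a stack with a good filtration. There are canonical isomorphisms of graded groups
\[
Q^\bullet(\cX,\Sigma)\xrightarrow{\ M\ }\CH^\bullet(\cX\times\cA_\Sigma)\longrightarrow\varprojlim_\Sigma\CH^\bullet(\cX\times B\Gamma_\sigma),
\]
compatible with strict morphisms, of which the second is restriction. If $\cX$ is smooth, equidimensional and stratified by quotient stacks, they are isomorphisms of rings, with the product \eqref{eq.conv} on the left.
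\end{theorem}

\begin{proof}
Working in bounded degree, we may assume that $\Sigma$ is finite and that $\cX$ is of finite type.

We first construct $M$. For $\sigma\in\Sigma$ and $a\in\bN^{S_\sigma}$, let $Z_a\subset\bA^{S_\sigma}$ be the subspace on which the coordinates $i$ with $a_i>0$ vanish. If $F$ is a face of $\sigma$, then $[Z_a/T_\sigma]$ meets $\cA_F$ only when $a\in F$, and the intersection is then the corresponding substack for $F$. So the morphisms
\[
\coprod_{a\in\bN^{S_\sigma}}[Z_a/T_\sigma]\longrightarrow\cA_\sigma
\]
glue to a morphism $\xi\colon\cD\to\cA_\Sigma$. The vector bundles
\[
E_a=\bigoplus_{i:\,a_i>0}L_i^{\oplus(a_i-1)}
\]
glue to a vector bundle $E$ on $\cD$. Send the component indexed by $a$ to the lattice point $(F,a)$, where $F$ contains $a$ in its interior. This defines a smooth morphism $\pi\colon\cD\to\coprod_pBG_p$. Each $\cD_p=\pi^{-1}(BG_p)$ is finite over $\cA_\Sigma$. After multiplying all stacks by $\cX$, we set
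\[
M(\alpha)=\xi_*\bigl(e(E)\cap\pi^*\alpha\bigr).
\]
This construction commutes with strict pullback.

Over $\cU_\sigma$, the stack $\cD$ becomes the disjoint union of the stacks $[Z_a/(T_\sigma\rtimes G_{\sigma,a})]$, for $a\in\bN^{S_\sigma}/G_\sigma$. The subspace $Z_a$ is cut out by an invariant section of $\bigoplus_{a_i>0}L_i$, and the sum of this bundle and $E_a$ is $V_a$. By \eqref{eq.euler}, we get
\begin{equation}\label{eq.restriction}
M(\alpha)|_{\cX\times\cU_\sigma}=\mu(\alpha|_\sigma)
\quad\text{in }\CH^\bullet(\cX\times\cU_\sigma)=\CH^\bullet(\cX\times B\Gamma_\sigma).
\end{equation}

Next we show that the composite of the two maps in the theorem is bijective. Let $(f_\sigma)$ be an element of the limit. By Lemma \ref{lem.local}(1), we have $f_\sigma=\mu(\alpha^\sigma)$ for a unique $\alpha^\sigma\in Q^\bullet(\cX,[\sigma/G_\sigma])$. If $a$ lies in the interior of the face $F$ of $\sigma$, then $G_{\sigma,a}\subset G_{\sigma,F}$. Parts (1) and (2) of the lemma, applied to $[F/G_{\sigma,F}]$, show that $\alpha^\sigma_a$ is the pullback of $\alpha^F_a$. Hence there is a unique $\alpha\in Q^\bullet(\cX,\Sigma)$ with $\alpha|_\sigma=\alpha^\sigma$ for all $\sigma$, namely the one with $\alpha_{(\sigma,c)}=\alpha^\sigma_c$. By \eqref{eq.restriction}, it is the unique preimage of $(f_\sigma)$.

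To prove that both maps are bijective, it remains to show that $M$ is surjective. We use induction on the number of cones. Let $\sigma$ have maximal dimension, so that $B\Gamma_\sigma$ is closed in $\cA_\Sigma$. Its complement is an Artin fan with fewer cones. By excision and induction, it suffices to show that the image of $M$ contains all classes pushed forward from $\cX\times B\Gamma_\sigma$. Write $\mathbf 1=(1,\dots,1)$. For $b\in\bN^{S_\sigma}$ and $p=(\sigma,b+\mathbf 1)$, the maximality of $\sigma$ gives
\[
\cD_p=B(T_\sigma\rtimes G_{\sigma,b}),\qquad E|_{\cD_p}=V_b .
\]
On the summands indexed by these $p$, the map $M$ is therefore $\mu$ followed by the pushforward from $\cX\times B\Gamma_\sigma$. We conclude by the surjectivity of $\mu$.

Finally, suppose that the ring structures are defined. Restriction is then an injective ring homomorphism. Equation \eqref{eq.restriction} and Lemma \ref{lem.local}(3) give $M(\alpha*\beta)=M(\alpha)M(\beta)$.
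\end{proof}

Recall that $\cY$ has the \emph{Chow K\"unneth property} if $\CH^\bullet(\cX)\otimes\CH^\bullet(\cY)\to\CH^\bullet(\cX\times\cY)$ is bijective for all $\cX$ of finite type.

\begin{corollary}\label{cor.pp}
Let $\Sigma$ be smooth and degreewise finite.
\begin{enumerate}
\item The ring $\CH^\bullet(\cA_\Sigma)$ is canonically the direct sum of the subring $\PP^\bullet(\Sigma)$ and the ideal of torsion elements.
\item It is torsion-free if and only if all the groups $G_\sigma$ are trivial.
\item The stack $\cA_\Sigma$ has the Chow K\"unneth property if and only if every $BG_p$ does.
\end{enumerate}
\end{corollary}

\begin{proof}
For a finite group $G$, the group $\CH^{>0}(BG)$ is killed by $|G|$. With Example \ref{ex.pp} this gives (1). If $G$ has a subgroup of prime order $\ell$, the total Chern class of the regular representation restricts to $(1-t^{\ell-1})^{|G|/\ell}\ne1$ in $\bZ[t]/(\ell t)$, so $\CH^{>0}(BG)\ne0$. Since $G_{(\sigma,\mathbf 1)}=G_\sigma$, we obtain (2). Part (3) holds because $M$ commutes with exterior products.
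\end{proof}

\begin{remark}
For $\Sigma=\mathfrak C$ we recover \eqref{eq.oe}. Concatenation $\mathfrak C\times\mathfrak C\to\mathfrak C$ and reversal $\mathfrak C\to\mathfrak C$ are strict, so we also recover the descriptions of the comultiplication and the involution in \cite{Oe}. The Chow K\"unneth property of $\cT$, on the other hand, does not extend to all smooth Artin fans. Every finite group occurs as some $G_p$, and there are finite groups whose classifying stacks over $\mathbb C$ do not have this property \cite{To}.
\end{remark}

\subsection{The operational Chow ring of an arbitrary Artin fan}

\begin{theorem}\label{thm.general}
Let $\Sigma$ be any cone stack, and take operational classes with coefficients in $\Lambda\subset\bQ$. The following are equivalent.
\begin{enumerate}
\item Every bad prime of $\Sigma$ is invertible in $\Lambda$.
\item For every strict morphism $\Sigma'\to\Sigma$ and every stack $\cX$, the restriction map
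\[
A^\bullet(\cX\times\cA_{\Sigma'})\longrightarrow\varprojlim_{\Sigma'}A^\bullet(\cX\times B\Gamma_\sigma)
\]
is an isomorphism.
\item The map in (2) is injective whenever $\Sigma'$ is finite and $\cX=\Spec k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\cX=\Spec k$. For $\Lambda=\bQ$ the limit is the ring of rational piecewise polynomials, and we recover \cite[Theorem B]{MR}. If all $G_\sigma$ are trivial, we may take $\Lambda=\bZ$, and the limit is $\PP^\bullet(\Sigma)$; for the fan of a toric variety this is the theorem of \cite{Pa}.
\end{remark}

The implication (2)$\Rightarrow$(3) is trivial. We prove (1)$\Rightarrow$(2) here, and (3)$\Rightarrow$(1) in Section \ref{ss.bad}.

For a stack over a finite Artin fan, we call the preimages of the strata its \emph{strata}. A \emph{stratified class} is a choice of operational class on each stratum. It is \emph{global} if it is induced by an operational class on the whole stack. An element $(f_\sigma)$ of the limit is a stratified class on $\cX\times\cA_\Sigma$. Its pullback to each $\cX\times\cU_\sigma$ is global, being induced by the pullback of $f_\sigma$.

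Call a cone stack \emph{simple} if distinct rays of any one cone are never isomorphic as objects. We begin with a twisted form of the theorem in this case.

\begin{proposition}\label{prop.simple}
Let $\Delta$ be a finite, smooth and simple cone stack with a functor to $BG$, for a finite group $G$. Put $\cB=\cA_\Delta$. Let $\cY$ be a stack over $BG$, and write $\cZ^\cY=\cY\times_{BG}\cZ$ for a stack $\cZ$ over $\cB$.
\begin{enumerate}
\item If $\cE\subset\cB$ is closed, a class on $\cE^\cY$ which vanishes on all strata is zero.
\item A stratified class on $\cB^\cY$ is global if its pullback to $\cU_\rho^\cY$ is global for every $\rho\in\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of cones, for all $\cY$ at once. If there are no rays, $\cB$ is the disjoint union of its strata and there is nothing to prove. All morphisms below lie over $BG$, and we omit the superscript $\cY$.

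\emph{A neighbourhood of a divisor.}
Choose a ray $\epsilon\in\Delta$. Let $i\colon D\to\cB$ be the closure of its stratum, and let $U=\cB\setminus D$. A cone $\rho$ has at most one ray isomorphic to $\epsilon$. If it has one, then $\cA_\rho=\cA^1\times\cA_{\bar\rho}$ canonically, with $\bar\rho$ in the star $\Delta_\epsilon$. These decompositions give an \'etale morphism
\[
\cN=\cA^1\times\cA_{\Delta_\epsilon}\longrightarrow\cB ,
\]
which restricts to an isomorphism $B\Gm\times\cA_{\Delta_\epsilon}\cong D$. The star is again smooth and simple, and has fewer cones. So the induction hypothesis applies to $U$ and to $\cN\setminus D=\cA_{\Delta_\epsilon}$. It also applies to $D$, with $\cY\times B\Gm$ in place of $\cY$. As $\cN$ is a line bundle over $D$, Lemma \ref{lem.op}(1) gives $A^\bullet(\cN)=A^\bullet(D)$.

\emph{A gluing formula.}
We claim that
\begin{equation}\label{eq.mv}
A^\bullet(\cB)=A^\bullet(U)\times_{A^\bullet(\cN\setminus D)}A^\bullet(\cN).
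\end{equation}
Sending the factor $\cA^1$ of each chart $\cA^1\times\cA_{\bar\rho}$ to its open point defines a retraction $\kappa\colon\cB\to U$. Let $\cM$ be the blow-up of $\cB\times\bP^1$ along $D\times0$, with exceptional divisor $p\colon\cP\to D$. The projection $b\colon\cM\to\cB$ is flat and projective. It has two sections, the fibre $\cM_\infty$ over $\infty$ and the strict transform $\cM_0$ of $\cB\times0$, and $\cM_\infty$ is linearly equivalent to $\cM_0+\cP$.

We define a second morphism $\phi\colon\cM\to\cB$. Over a chart $\cA^1\times\cA_{\bar\rho}$, its first component classifies the strict transform of $D\times\bP^1$, and its second component is that of $b$. Over the other charts it is $b$. These prescriptions are compatible with the morphisms of $\Delta$. The map $\phi$ is the identity on $\cM_\infty$. It is $\kappa$ on $\cM_0$, which does not meet the strict transform of $D\times\bP^1$. On $\cP$ it lifts to a morphism $\eta\colon\cP\to\cN$. For a class $c'$ on $\cN$, define a class $\delta(c')$ on $\cB$ by
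\[
\delta(c')\cap\alpha=i_*p_*\bigl(\eta^*c'\cap p^*i^!\alpha\bigr).
\]

For a cycle class $\alpha$ on a test scheme over $\cB$, the intersection of $b^*\alpha$ with the divisor $\cP$ is $p^*i^!\alpha$. This is the functoriality of refined Gysin maps, applied to the two factorizations of $\cP\to\cB$. Now intersect $b^*\alpha$ with $\cM_\infty\sim\cM_0+\cP$, apply $\phi^*c$, and push forward by $b$. For every class $c$ on $\cB$, this gives
\begin{equation}\label{eq.deform}
c=\kappa^*(c|_U)+\delta(c|_\cN).
\end{equation}
In particular, $c$ is determined by its restrictions to $U$ and $\cN$.

Conversely, suppose that $c_U$ and $c_\cN$ agree on $\cN\setminus D$, and put $c=\kappa^*c_U+\delta(c_\cN)$. Clearly $c|_U=c_U$. Our constructions pull back to the same constructions for the pair $(\cN,D)$. So $c|_\cN$ is the right-hand side of \eqref{eq.deform} for that pair and the class $c_\cN$, and it equals $c_\cN$. This proves \eqref{eq.mv}.

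\emph{Proof of (1).}
An integral test scheme maps to an irreducible component of $\cE$, so we may assume that $\cE$ is the closure of the stratum of one cone. If this cone has a ray, we take it as $\epsilon$. Then $\cE\subset D$, and the induction hypothesis applies. Otherwise $\cE$ is a connected component, and we may assume that $\cE=\cB$. By induction the class vanishes on $U$ and on $D$. It then vanishes on $\cN$, so it is zero by \eqref{eq.mv}.

\emph{Proof of (2).}
Let $f$ be the stratified class. The equivariant charts of $U$ are among those of $\cB$. Those used for $D$ are the closed substacks $B\Gm\times\cU_{\bar\rho}$ of $\cU_\rho=\cA^1\times\cU_{\bar\rho}$. By induction, $f$ is induced on $U$ and $D$ by classes $c_U$ and $c_D$. Let $c_\cN$ be the class on $\cN$ extending $c_D$.

On $\cA^1\times\cU_{\bar\rho}$, the pullback of $c_\cN$ and a class inducing $f$ agree on the closed stratum, so they are equal by Section \ref{ss.fans}. Every stratum of $\cN$ is the isomorphic image of a stratum of one of these charts. Hence $c_\cN$ induces the pullback of $f$. By (1), the classes $c_U$ and $c_\cN$ agree on $\cN\setminus D$. By \eqref{eq.mv}, they glue to a class inducing $f$.
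\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}, (1)$\Rightarrow$(2)]
The hypothesis passes to $\Sigma'$, so we take $\Sigma'=\Sigma$. Test schemes are quasi-compact, so in each degree both sides are inverse limits over the finite substacks of $\Sigma$. We may therefore assume that $\Sigma$ is finite. Choose $m>0$, invertible in $\Lambda$, which kills all the groups $C(\sigma,F,H)$. We prove the following for every reduced closed substack $\cZ\subset\cA_\Sigma$.
\begin{itemize}
\item[(a)] A class on $\cX\times\cZ$ which vanishes on all strata is zero.
\item[(b)] For every $f$ in the limit, the stratified class $f|_{\cX\times\cZ}$ is global.
\end{itemize}

\emph{Step 1: resolving the closure of a stratum.}
Let $\tau\in\Sigma$. The star $\Sigma_\tau$ has a smooth and simple subdivision $\Delta$, obtained by star subdivisions. To see this, start with the barycentric subdivision. It is simplicial, and it is simple because the rays of any of its cones come from cones of different dimensions. In such a cone stack, automorphisms act trivially on cones, and no cone has two isomorphic faces. So the star subdivision at any lattice point is well defined, and it is again simple. The usual procedure for lowering multiplicities \cite[\S11.1]{CLS} now produces $\Delta$.

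Put $\cB=\cA_\Delta$. The morphism $\cB\to\cA_{\Sigma_\tau}$ is projective, since in each nontrivial star subdivision a negative multiple of the divisor of the central ray is relatively ample. An object of $\Delta$ is a triple $(\sigma,F,\rho)$, where $\rho$ is a cone of the subdivision meeting the interior of $\bar\sigma$. Its automorphism group $G_\rho$ is the stabilizer of $\rho$ in $G_{\sigma,F}$. The assignment $(\sigma,F,\rho)\mapsto F$ gives a functor $\Delta\to BG_\tau$.

The orbit closure in $X_\sigma$ attached to $F$ is $X_{\bar\sigma}$. The disjoint unions of the stacks $[X_{\bar\sigma}/T_\sigma]$, over the faces $F\cong\tau$ of $\sigma$, glue to a finite morphism $\cV\to\cA_\Sigma$. The maps $[X_{\bar\sigma}/T_\sigma]\to\cA_{\bar\sigma}$ make $\cV$ a gerbe over $\cA_{\Sigma_\tau}$. Set
\[
\cW=\cV\times_{\cA_{\Sigma_\tau}}\cB .
\]
The morphism $\cW\to\cA_\Sigma$ is projective. Its image is the closure of the stratum of $\tau$, and it is an isomorphism over that stratum.

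\emph{Step 2: splitting the gerbe.}
Multiplication by $m$ on each cone defines a morphism $[m]\colon\cB\to\cB$. It is the iterated $m$-th root stack along the divisors of the rays of $\Delta$. Let $\cW'\to\cB$ be the pullback of $\cW\to\cB$ along $[m]$. Over the chart $\cA_\rho$ it is $[X_\rho/T'_\rho]$, where $T'_\rho$ has cocharacter lattice
\[
N'_\rho=\{(u,u')\in N_\sigma\oplus N_\rho:\ \bar u=mu'\text{ in }N_\sigma/N_F\}
\]
and acts through the projection to $N_\rho$. There are exact sequences
\begin{equation}\label{eq.split}
0\to N_F\to N'_\rho\to N_\rho\to0 ,
\end{equation}
functorial in $\rho\in\Delta$.

Choose one ray $(\sigma,F,\epsilon)$ in each isomorphism class. Its primitive generator $e_\epsilon$ is fixed by $G_\epsilon$. By the choice of $m$, the vector $me_\epsilon$ has a $G_\epsilon$-invariant lift $v_\epsilon\in N_\sigma$. Transport $(v_\epsilon,e_\epsilon)\in N'_\epsilon$ along all morphisms $\epsilon\to\rho$. Two such morphisms with the same image differ by an element of $G_\epsilon$, so every ray generator of $\rho$ receives a well-defined lift. These generators form a basis of $N_\rho$. We have thus split \eqref{eq.split} functorially in $\rho$, and consequently
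\[
\cW'\cong B\Gamma_\tau\times_{BG_\tau}\cB .
\]

Proposition \ref{prop.simple} now applies to $\cX\times\cW'$, with $\cY=\cX\times B\Gamma_\tau$. Over $\cU_\rho$, the stack $\cW'$ is $[X_\rho/(T'_\rho\rtimes G_\rho)]$, and the morphism from this stack to $\cA_\Sigma$ factors through $\cU_\sigma$. Hence the pullback of any $f$ in the limit is global on $\cX\times\cW'$.

By Lemma \ref{lem.op}(3), pullback along $\cW'\to\cW$ is an isomorphism on operational classes, after any base change. We apply this to $\cX\times\cW$, to its closed unions of strata, and to its strata. It follows that $f$ is global on $\cX\times\cW$. It also follows that, for $\cE\subset\cW$ closed, a class on $\cX\times\cE$ vanishing on all strata is zero.

\emph{Step 3: induction.}
We prove (a) and (b) by induction on the number of strata of $\cZ$. Choose $\tau$ whose stratum is open in $\cZ$, let $\cZ_1$ be its reduced complement, and let $\cE\subset\cW$ be the preimage of $\cZ_1$. Lemma \ref{lem.op}(2) gives
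\[
A^\bullet(\cX\times\cZ)=A^\bullet(\cX\times\cW)\times_{A^\bullet(\cX\times\cE)}A^\bullet(\cX\times\cZ_1).
\]
A class which vanishes on all strata vanishes on $\cX\times\cW$ by Step 2, and on $\cX\times\cZ_1$ by induction. This proves (a). Likewise, $f$ is induced by classes on $\cX\times\cW$ and on $\cX\times\cZ_1$. They agree on the strata of $\cX\times\cE$, hence on $\cX\times\cE$ by Step 2. So they glue, which proves (b).
\end{proof}

\subsection{Failure at a bad prime}\label{ss.bad}

\begin{proof}[Proof of Theorem \ref{thm.general}, (3)$\Rightarrow$(1)]
Let $\ell$ be a bad prime which is not invertible in $\Lambda$. Choose $\sigma$, $F$, $H$ and $v\in N=N_\sigma$ such that the image $\bar v\in N/N_F$ is $H$-invariant and has order $\ell$ in $C(\sigma,F,H)$. Put $n=|H|$. After adding a large invariant interior vector, we may assume that $v\in\sigma$. Choose also $w\in N^H$ with $w-v\in\sigma$.

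\emph{A character.}
The vector $y=\frac1n\sum_{g\in H}gv$ is an invariant rational lift of $\bar v$. It does not lie in $N+N_F^H\otimes\bQ$, for otherwise $\bar v$ would have an invariant lift in $N$. So there is $\chi\in N^\vee$ which vanishes on $N_F^H$ and satisfies $\chi(y)\notin\bZ$. The character $\psi=\sum_{g\in H}g\chi$ is invariant and vanishes on $N_F$. The integer $j=\psi(v)=n\chi(y)$ is not divisible by $n$. Since $\ell\bar v$ has an invariant lift, $\ell j$ is divisible by $n$. Thus $j$ has order $\ell$ in $\bZ/n$.

\emph{A class vanishing on the charts.}
Take $K\to H$ and $h\in\CH^n(BK)$ as in Lemma \ref{lem.class} below, and let $K_0$ be the kernel of $K\to H$. Let $\Sigma'$ consist of two copies of $[\sigma/K]$ glued along $[F/K]$. It has a strict morphism to $\Sigma$. Its Artin fan consists of two copies of $[X_\sigma/(T_\sigma\rtimes K)]$, glued along the open substack $[\cA_F/K]$.

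The rational function $\psi$ on $X_\sigma$ is a unit on the open subset given by $F$. So its divisor on the first copy and the zero divisor on the second define a line bundle $\cL$ on $\cA_{\Sigma'}$. Put
\[
c=h\cdot c_1(\cL)\in A^{n+1}(\cA_{\Sigma'}).
\]
This class vanishes on the second copy. On the first, it is up to sign the pullback of $h\cdot c_1(\psi)$ from $B(T_\sigma\rtimes K)$, where $\psi$ is extended trivially to $K$. Extend $\chi$ trivially to $T_\sigma\times K_0$. Then
\[
c_1(\psi)=\tr_{T_\sigma\times K_0}^{T_\sigma\rtimes K}c_1(\chi),
\]
because $\CH^1$ is the character group, and both sides restrict to $\psi$ on $T_\sigma$ and to zero on $K$. As $h$ vanishes on $BK_0$, the projection formula gives $h\cdot c_1(\psi)=0$. Hence $c$ vanishes on both copies, and it maps to zero in the limit.

\emph{The class is not zero.}
Let $T'$ be the torus with cocharacter lattice
\[
\{(u,i)\in N\oplus\bZ:\bar u=i\bar v\}.
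\]
Let $\Gamma'=T'\rtimes K$ act on $\bP^1$ through the character $i$. The stabilizer of $1\in\bP^1$ is $T_F\rtimes K$. The cocharacters $\bar v$ and $\bar v-\bar w$ extend to morphisms
\[
\bP^1\setminus\{\infty\}\to X_{\bar\sigma}\subset X_\sigma,\qquad
\bP^1\setminus\{0\}\to X_{\bar\sigma}\subset X_\sigma .
\]
They are equivariant for the homomorphisms $\Gamma'\to T_\sigma\rtimes K$ given by $(u,i)\mapsto u$ and $(u,i)\mapsto u-iw$, respectively. On $[\Gm/\Gamma']=B(T_F\rtimes K)$, both induce the inclusion of the stratum of $F$. Using one for each copy, we obtain a morphism $[\bP^1/\Gamma']\to\cA_{\Sigma'}$ over $BK$.

The pullback of $\cL$ to $\bP^1$ has degree $\psi(v)=j$. Therefore the pullback of $c$ to $\bP^1\times BK$ pushes forward to $jh\in\CH^n(BK)\otimes\Lambda$. The class $jh$ has order $\ell$ in $\CH^n(BK)$, so it remains nonzero after tensoring with $\Lambda$. Thus $c\ne0$.
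\end{proof}

\begin{lemma}\label{lem.class}
Let $H$ be a group of order $n$. There are a finite group $K$, a surjection $K\to H$, and a class $h\in\CH^n(BK)$ of order $n$ whose restriction to the kernel is zero.
\end{lemma}

\begin{proof}
Let $H$ act on the set $S=H$ by translation, and put
\[
K=\mu_n^S\rtimes H\subset\Gamma=\Gm^S\rtimes H,\qquad h=n\,e(V_{\mathbf 1}).
\]
Write $x_i=c_1(L_i)$. The restriction of $h$ to $\mu_n^S$ is $n\prod x_i=0$. By transfer, $nh=0$.

The stack $BK$ is the complement of the coordinate hyperplanes in the vector bundle $\bigoplus_iL_i^{\otimes n}$ over $B\Gamma$. Stratify these hyperplanes by the set $I$ of vanishing coordinates, with stabilizer $H_I$. By excision, $\CH^\bullet(BK)$ is the quotient of $\CH^\bullet(B\Gamma)$ by the subgroup generated by the classes
\[
\tr_{\Gm^S\rtimes H_I}^{\Gamma}\Bigl(e\bigl(\textstyle\bigoplus_{i\in I}L_i^{\otimes n}\bigr)\cdot\beta\Bigr),
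\qquad\emptyset\ne I\subset S .
\]
Let $\theta\colon\CH^n(B\Gamma)\to\bZ$ be the coefficient of $\prod x_i$ in the restriction to the torus. Its value on a displayed class is divisible by $[H:H_I]\,n^{|I|}$. This number is divisible by $n^2$, since $H_I$ is trivial when $|I|=1$. So $\theta$ induces a homomorphism $\CH^n(BK)\to\bZ/n^2$. It sends $h$ to $n$, which has order $n$.
\end{proof}

Artin fans are often required to have faithful monodromy. The integral limit formula fails for these too.

\begin{example}
Let $H=\bZ/2$ exchange the last two coordinates of $N=\bZ^3$. Let $F$ be spanned by $(1,1,-1)$ and $(1,-1,1)$, and let $\sigma$ be spanned by $F$ and $(0,1,1)$. The sum of the last two coordinates identifies $N/N_F$ with $\bZ$, and it is even on $N^H$. So $2$ is bad. In the construction above we may take $K=H$, and for $h$ the generator of $\CH^1(BH)$. With $\Lambda=\bZ$, this gives a class $c\in A^2(\cA_{\Sigma'})$ which vanishes on all strata, but not on the closure $\cZ$ of the stratum of $F$.

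Let $\Sigma''$ be obtained from $\Sigma'$ by identifying parallel morphisms which induce the same map of cones. It has faithful monodromy, and $\cA_{\Sigma'}\to\cA_{\Sigma''}$ identifies $\cZ$ with a closed substack. Subdividing both copies of $\sigma$ at $(1,0,0)$, and then at $(1,1,0)$ and $(1,0,1)$, gives a smooth Artin fan. It is projective over $\cA_{\Sigma''}$ and isomorphic to it outside $\cZ$. The pullback of $c|_\cZ$ to the preimage of $\cZ$ is zero, by statement (a) in the proof of (1)$\Rightarrow$(2). By Lemma \ref{lem.op}(2), the class $c|_\cZ$ glues with $0$ to a nonzero class in $A^2(\cA_{\Sigma''})$ which vanishes on all strata.
\end{example}

\section{Application to expansions and to moduli of curves}\label{sn.applications}

We first apply Theorem \ref{thm.smooth} to the quotient of $\cT$ by its involution. This involution acts on $\QSym$ by the map $f\mapsto\bar f$ which reverses the compositions in the monomial basis. Let $\QSym^+$ be the ring of invariants.

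\begin{corollary}
With $\gamma$ of degree $1$, we have
\[
\CH^\bullet\bigl([\cT/(\bZ/2)]\bigr)\cong\QSym^+[\gamma]\big/\bigl(\gamma\cdot(f+\bar f):f\in\QSym\bigr).
\]
\end{corollary}

\begin{proof}
The lattice points are the compositions up to reversal. Their automorphism group is $\bZ/2$ for palindromes, including the empty composition, and trivial otherwise. The ring of piecewise polynomials is $\QSym^+$. Let $\gamma$ generate $\CH^1(B\bZ/2)$ in the summand of the empty composition. By \eqref{eq.conv}, it kills the summands of the non-palindromes, and it acts by multiplication on the summand $\bZ[\gamma]/(2\gamma)$ of each palindrome. The result follows, since the quotient of $\QSym^+$ by the elements $f+\bar f$ is the $\bZ/2$-vector space with basis the palindromes.
\end{proof}

Forgetting the order altogether, we obtain the cone stack $\mathfrak F$ of finite sets and injections. Its Artin fan carries the universal normal crossings divisor. Its lattice points are the partitions $\lambda$, with automorphism groups $\prod_iS_{m_i(\lambda)}$, where $m_i(\lambda)$ is the number of parts equal to $i$.

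\begin{corollary}
We have
\[
\CH^\bullet(\cA_{\mathfrak F})\cong\bigoplus_\lambda\CH^{\bullet-|\lambda|}\Bigl(B\prod_iS_{m_i(\lambda)}\Bigr).
\]
The pullback to $\cT$ has as its image the ring of symmetric functions, and as its kernel the torsion ideal. \qed
\end{corollary}

In degrees $0$ to $4$, these groups are $\bZ$, $\bZ$, $\bZ^2$, $\bZ^3\oplus\bZ/2$ and $\bZ^5\oplus(\bZ/2)^2$.

Finally, for $2g-2+n>0$, let $\Sigma_{g,n}$ be the cone stack of stable tropical curves. There is a smooth morphism $\overline{\cM}_{g,n}\to\cA_{\Sigma_{g,n}}$ \cite[Theorem 4]{CCUW}. A lattice point of $\Sigma_{g,n}$ is a stable graph with positive integer edge lengths. Theorem \ref{thm.smooth} and Corollary \ref{cor.pp} give the following.

\begin{corollary}
We have
\[
\CH^\bullet(\cA_{\Sigma_{g,n}})\cong\bigoplus_C\CH^{\bullet-|C|}(B\Aut C),
\]
where $C$ runs over the stable graphs of genus $g$ with $n$ legs and positive integer edge lengths, and $|C|$ is the total length. In particular, there is a canonical ring homomorphism
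\[
\PP^\bullet(\Sigma_{g,n})\longrightarrow\CH^\bullet(\overline{\cM}_{g,n})
\]
with integral coefficients. \qed
\end{corollary}

By \eqref{eq.restriction}, this homomorphism lifts the one with rational coefficients used in \cite{MPS,PRSS}. The same construction applies to any smooth variety with a normal crossings divisor, whether or not the branches of the divisor have monodromy.

\end{document}
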